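\documentclass[10pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{athm}{Theorem}
\newtheorem*{ques*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cantor}{\mathfrak C}
\newcommand{\PB}{PB}
\DeclareMathOperator{\Hom}{Hom}

\title{Short proofs of Hopficity for braided and labeled Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Zhao recently proved that the braided Thompson groups $BV$ and $BF$ are
Hopfian, and that a labeled Thompson group $V(G)$ is Hopfian exactly when
$G$ is. We give short proofs of all three theorems. The two braided groups
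are treated by one argument, which counts homomorphisms to a finite group
that extend to the stabilizer of a finite set. For $V(G)$, a single
commutator lemma suffices.
\end{abstract}
\maketitle

\section*{Introduction}

A group is \emph{Hopfian} when each of its surjective endomorphisms is an
automorphism. The basic examples are the finitely generated residually
finite groups, by a theorem of Malcev \cite{Mal40} whose usual proof is a
count. If $\Gamma$ is finitely generated and $H$ is finite, then
$\Hom(\Gamma,H)$ is finite. Precomposition with a surjective endomorphism
$\Phi$ is injective on this set, hence bijective, and so every
homomorphism $\Gamma\to H$ kills $\ker\Phi$.

The groups considered here contain Thompson's group $F$, so none of them
is residually finite. Their Hopficity was settled by Zhao \cite{Zha26}.
The three theorems below are Zhao's, and our purpose is to simplify their
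proofs. The main point is that Malcev's count still works for the braided
groups, provided it is carried out in stabilizers of finite sets.

\smallskip
\noindent\textbf{The braided Thompson groups $BV$ and $BF$.}
The group $BV$ is due to Brin \cite{Bri07} and Dehornoy \cite{Deh06}, and
its subgroup $BF$ to Brady, Burillo, Cleary and Stein \cite{BBCS08}. They
map onto Thompson's groups $V$ and $F$ with the same kernel $P$, a
directed union of pure braid groups. Zaremsky showed that $P$ is not
Hopfian and asked the following \cite[Question~4.7]{Zar18}.

\begin{ques*}[Zaremsky]
Is $BV$ Hopfian? Is $BF$?
\end{ques*}

\begin{athm}[Zhao]\label{thm:A}
The group $BV$ is Hopfian.
\end{athm}

\begin{athm}[Zhao]\label{thm:B}
The group $BF$ is Hopfian.
\end{athm}

We begin as in \cite{Zha26}. By Zaremsky's results on normal subgroups, a
surjective endomorphism $\Phi$ maps $P$ onto $P$ and induces an
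automorphism of $V$ or $F$. By Rubin's theorem, that automorphism is
conjugation by a homeomorphism $h$. The real task is to prove that $\Phi$
is injective on $P$. For this, Zhao proves that $P$ is residually
nilpotent, identifies its abelianization with a module of linking
functions, computes the endomorphism rings of that module over $V$ and over
$F$, and passes to the graded Lie ring of $P$. The case of $BF$ also uses
Brin's description of the automorphisms of $F$ and the center of the pure
braid Lie ring.

We replace all of this by a count. The stabilizer of a set $S$ of $n$
points maps to the residually finite group $B_n$ by deleting strands. Fix
a finite group $H$, and count the homomorphisms $P\to H$ that extend to
this stabilizer. For some $S$ the count is finite, and we take $S$ for
which it is least. If $\Phi$ had a kernel, then for suitable $n$ and $H$
the count for $hS$ would be smaller still.

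\smallskip
\noindent\textbf{The labeled Thompson group $V(G)$.}
This group goes back to Thompson \cite{Tho80}. Wu, Wu, Zhao and Zhou
\cite{WWZZ} conjectured the next statement for finitely generated $G$, and
observed its ``only if'' part.

\begin{athm}[Zhao]\label{thm:C}
Let $G$ be any group. Then $V(G)$ is Hopfian if and only if $G$ is Hopfian.
\end{athm}

Here we keep Zhao's plan, which is to show that a surjective endomorphism
acts on labels one point at a time. Brothier \cite{Bro21} had earlier
obtained a related description of the isomorphisms between such groups.
Our simplification is to deduce both the invariance of the label subgroup
and the pointwise description from one instance of the classical double
commutator trick, familiar from simplicity proofs such as \cite{Eps70}.
This removes the normalization of the endomorphism, the twisted
equivariance equation and the analysis of central subgroups in
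\cite[Section~5]{Zha26}.

Apart from textbook facts about $F$, $V$ and braid groups, we use only the
theorems of Rubin and Zaremsky mentioned above. Both are also inputs to
\cite{Zha26}, and both are stated in Section~\ref{sec:prelim}. No result of
\cite{Zha26} is assumed.

\subsection*{AI disclosure}
This paper, including its proofs, was written by an AI system.

\section{Preliminaries}\label{sec:prelim}

Groups act on the left, and $[a,b]=aba^{-1}b^{-1}$.

\subsection{The classical Thompson groups
\texorpdfstring{$V$ and $F$}{V and F}}\label{subsec:classical}

A \emph{cylinder} in $\Cantor=\{0,1\}^{\mathbb N}$ is the set of sequences
with a given finite prefix. By a \emph{tree} we mean a finite rooted binary
tree. We number its leaves from left to right and identify them with the
corresponding cylinders, which partition $\Cantor$. An element of $V$ maps
the leaves of one tree bijectively to the leaves of another by replacing
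prefixes. It belongs to $F$ if it respects their order.

Throughout, the pair $(Q,X)$ is either
\[
 (V,\Cantor)\qquad\text{or}\qquad(F,(0,1)).
\]
The interval has its usual topology. As a set, we place it inside $\Cantor$
using binary expansions that do not end in $111\cdots$. It is then
$F$-invariant, and $F$ acts on it in the usual piecewise linear way. The
leaves of a tree with $n$ leaves cut $(0,1)$ into intervals at $n-1$ dyadic
\emph{division points}.

We use the following standard facts \cite{CFP96}. Both $V$ and $F$ are
finitely generated and nonabelian, $V$ is simple, and every proper quotient
of $F$ is abelian. For each $n$, the group $V$ is transitive on ordered
partitions of $\Cantor$ into $n$ nonempty clopen sets, and $F$ is
transitive on increasing $n$-tuples of dyadic points of $(0,1)$.

\begin{lem}\label{lem:position}
If $S\subset X$ has $n$ points and $T$ is a tree with $n$ leaves, then for
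some $q\in Q$ each leaf of $T$ contains exactly one point of $qS$.
\end{lem}
\begin{proof}
For $V$, partition $\Cantor$ into $n$ clopen sets, each containing one
point of $S$, and map them to the leaves of $T$. For $F$, choose a dyadic
point strictly between each two consecutive points of $S$, and map these
to the division points of $T$.
\end{proof}

\subsection{Rubin's reconstruction}

An action by homeomorphisms is \emph{locally dense} if, for every open set
$U$ and every $x\in U$, the orbit of $x$ under the elements supported in
$U$ is somewhere dense. Rubin proved that any two faithful locally dense
actions of a group on locally compact Hausdorff spaces without isolated
points are conjugate by a homeomorphism \cite[Corollary~3.5]{Rub89}. The
action of $Q$ on $X$ is a standard example; see \cite{BEM}, which also has
a short proof of the theorem. Comparing this action with its twist by an
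automorphism gives the form we need.

\begin{thm}[Rubin]\label{thm:rubin}
Every automorphism of $Q$ has the form $q\mapsto hqh^{-1}$ for a
homeomorphism $h$ of $X$.
\end{thm}

\subsection{Braids and the groups \texorpdfstring{$BV$ and $BF$}{BV and BF}}

The braid group $B_n$ is residually finite, since it embeds in the
automorphism group of a free group of finite rank \cite{Art47,Bau63}. Its
pure subgroup $\PB_n$ is generated by Artin's braids
\[
 A_{ij}=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i^2\,
        (\sigma_{j-1}\cdots\sigma_{i+1})^{-1}\qquad(1\le i<j\le n).
\]
In $A_{ij}$, strand $j$ passes in front of the intermediate strands,
circles strand $i$, and returns the way it came. To \emph{clone} a strand
is to replace it by two parallel strands. The picture just described shows:
\begin{equation}\label{eq:clones}
 \text{if $\{k,k+1\}\cap\{i,j\}=\varnothing$, then strands $k$ and $k+1$
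 of $A_{ij}$ are clones of one strand.}
\end{equation}

\begin{defn}[{see \cite{BBCS08} or \cite[Section~1]{Zar18}}]
A \emph{diagram} $(T,b,T')$ consists of two trees with the same number of
leaves and a braid $b$ joining their leaves. An \emph{expansion} clones a
strand and attaches a caret to the leaf at each of its ends. The elements
of $BV$ are the classes $[T,b,T']$ of diagrams, two diagrams being
equivalent when repeated expansions make them equal. The product is
\[
 [T,b,T']\,[T',b',T'']=[T,bb',T''].
\]
The classes with $b$ pure form the subgroup $BF$.
\end{defn}

There is a surjection $\pi:BV\to V$, for which $\pi([T,b,T'])$ maps each
leaf of $T'$ to the leaf of $T$ at the other end of its strand. Its kernel
is
\[
 P=\bigcup_T\PB_T,\qquad \PB_T=\{[T,b,T]:b\text{ pure}\},
\]
and $\PB_T\le\PB_{T'}$ whenever $T'$ refines $T$. We identify $F$ with the
group of classes $[T,1,T']$, so that $BF=\pi^{-1}(F)=P\rtimes F$.

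\subsection{Normal subgroups and the reduction to the kernel}

\begin{thm}[{Zaremsky \cite[Corollary~2.8 and Theorem~2.1]{Zar18}}]
\label{thm:zaremsky}
A normal subgroup of $BV$ that is not contained in $P$ equals $BV$. A
normal subgroup of $BF$ that is not contained in $P$ contains $[BF,BF]$.
\end{thm}

The next lemma is the first step of \cite{Zha26}, stated so as to cover all
three families.

\begin{lem}\label{lem:reduction}
Let $\pi:E\to Q$ be a surjective homomorphism with kernel $K$, and suppose
that $E/N$ is abelian for every normal subgroup $N\not\subseteq K$. If
$\Phi$ is a surjective endomorphism of $E$, then $\ker\Phi\subseteq K$ and
$\Phi(K)=K$, and there is a homeomorphism $h$ of $X$ with
\begin{equation}\label{eq:h}
 \pi(\Phi(e))=h\,\pi(e)\,h^{-1}\qquad(e\in E).
\end{equation}
\end{lem}
\begin{proof}
Put $N=\Phi^{-1}(K)$. Since $E/N\cong Q$ is nonabelian, $N\subseteq K$.
Thus $E/K\cong Q$ is a nonabelian quotient of $E/N\cong Q$. Proper
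quotients of $Q$ are abelian, so $N=K$. It follows that
$\ker\Phi\subseteq K$, that $\Phi(K)=K$, and that $\Phi$ induces an
automorphism of $Q$. Apply Theorem~\ref{thm:rubin}.
\end{proof}

For a finite set $S\subset X$, we write
\[
 E_S=\{e\in E:\pi(e)S=S\}.
\]
This \emph{stabilizer} contains $K$, and \eqref{eq:h} gives
\begin{equation}\label{eq:stab}
 \Phi(E_S)\subseteq E_{hS}.
\end{equation}

\section{Stabilizers of finite sets}\label{sec:stabilizers}

This section supplies the two ingredients of the count: stabilizers map to
braid groups, and some of them are finitely generated. Zaremsky
\cite[Lemma~2.10]{Zar22} has used strand deletion in a similar way to map
certain subgroups of $BF$ onto pure braid groups.

\begin{lem}\label{lem:deletion}
For every set $S\subset\Cantor$ of $n$ points there is a homomorphism
$d_S:BV_S\to B_n$ such that $d_S([T,b,T])=b$ whenever $b\in\PB_n$ and each
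leaf of $T$ contains exactly one point of $S$.
\end{lem}
\begin{proof}
Represent $e\in BV_S$ by a diagram in which every leaf of both trees
contains at most one point of $S$. Since $\pi(e)S=S$, the leaf at one end
of a strand meets $S$ if and only if the leaf at the other end does. Keep
the $n$ strands with this property, delete the others, and call the
resulting braid $d_S(e)$.

An expansion replaces a deleted strand by two deleted strands, or a kept
strand by two parallel strands of which exactly one is kept. So $d_S(e)$
does not depend on the diagram. When two such diagrams are stacked, their
kept strands meet at those leaves of the middle tree that meet $S$. Hence
$d_S$ is a homomorphism. For $[T,b,T]$ as in the statement, nothing is
deleted.
\end{proof}

The next proof rests on \eqref{eq:clones}, which also underlies the
relations between the generators of $F$ and of $P$ in the presentation of
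$BF$ in \cite{BBCS08}.

\begin{lem}\label{lem:fg}
Let $R$ be a tree with $n+1$ leaves, and let $S\subset(0,1)$ be the set of
its $n$ division points. Then $BF_S=P\rtimes F_S$ is finitely generated.
\end{lem}
\begin{proof}
The group $F_S$ is a direct product of copies of $F$, one for each leaf of
$R$. Therefore the subgroup $\Gamma$ generated by $F_S$ and the finitely
many groups $\PB_T$, where $T$ has at most $n+5$ leaves, is finitely
generated. It suffices to show that $\PB_T\le\Gamma$ for every tree $T$
refining $R$. We induct on the number $m$ of leaves of $T$, and may assume
$m\ge n+6$.

Consider a generator $[T,A_{ij},T]$. Of the $m-1\ge n+5$ pairs of
consecutive leaves of $T$, at most four involve leaf $i$ or leaf $j$, and
exactly $n$ straddle two leaves of $R$. So there are leaves $k$ and $k+1$,
both different from $i$ and $j$, that lie in the same leaf of $R$. Replace
the subtree of $T$ below that leaf of $R$ by one with the same number of
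leaves, chosen so that leaves $k$ and $k+1$ of the new tree $T'$ form a
caret. Then $f=[T',1,T]$ belongs to $F_S$, and
\[
 f\,[T,A_{ij},T]\,f^{-1}=[T',A_{ij},T'].
\]
By \eqref{eq:clones}, the right side lies in $\PB_{T''}$, where $T''$ is
$T'$ with that caret removed. The tree $T''$ refines $R$ and has $m-1$
leaves, so $\PB_{T''}\le\Gamma$ by induction. Hence
$[T,A_{ij},T]\in\Gamma$.
\end{proof}

\section{Hopficity of the braided Thompson groups
\texorpdfstring{$BV$ and $BF$}{BV and BF}}\label{sec:braided}

We now prove Theorems~\ref{thm:A} and~\ref{thm:B} together.

\begin{thm}
The groups $BV$ and $BF$ are Hopfian.
\end{thm}
\begin{proof}
Let $(E,Q)$ be $(BV,V)$ or $(BF,F)$, and suppose that a surjective
endomorphism $\Phi$ of $E$ kills some $p\ne1$. By
Theorem~\ref{thm:zaremsky}, Lemma~\ref{lem:reduction} applies with $K=P$.
Let $h$ be the homeomorphism it provides. Since $p\in P$, we can write
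$p=[T,b,T]$ with $1\ne b\in\PB_n$. Choose a finite group $H$ and a
homomorphism $\chi:B_n\to H$ with $\chi(b)\ne1$.

For each set $S\subset X$ of $n$ points, put
\[
 \mathcal H(S)=\{\psi\in\Hom(P,H):
   \psi\text{ extends to a homomorphism }E_S\to H\}.
\]
This set is finite for at least one $S$. Indeed, for the set $S$ of
Lemma~\ref{lem:fg} we have $P\le BF_S\le E_S$, and $\Hom(BF_S,H)$ is
finite. Fix an $n$-point set $S\subset X$ for which $|\mathcal H(S)|$ is as
small as possible.

Conjugation by $e\in E$ preserves $P$ and carries $E_S$ onto
$E_{\pi(e)S}$, so $|\mathcal H(qS)|=|\mathcal H(S)|$ for all $q\in Q$. By
Lemma~\ref{lem:position}, we may therefore assume that each leaf of $T$
contains exactly one point of $S$.

By \eqref{eq:stab}, precomposition with $\Phi$ defines a map
\[
 \mathcal H(hS)\longrightarrow\mathcal H(S),\qquad
 \psi\longmapsto\psi\circ\Phi|_P .
\]
It is injective because $\Phi(P)=P$. It is not surjective: every
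homomorphism in its image kills $p$, whereas
$\chi\circ d_S|_P\in\mathcal H(S)$ sends $p$ to $\chi(b)\ne1$ by
Lemma~\ref{lem:deletion}. Hence $|\mathcal H(hS)|<|\mathcal H(S)|$,
contrary to the choice of $S$.
\end{proof}

\begin{rem}
Because we minimize over all $n$-point sets, we need not know whether $hS$
lies in the $Q$-orbit of $S$, or whether $E_S$ and $E_{hS}$ are finitely
generated. This is why no finer description of the automorphisms of $F$ or
$V$ is required.
\end{rem}

\section{Hopficity of the labeled Thompson group
\texorpdfstring{$V(G)$}{V(G)}}\label{sec:labeled}

In this section we prove Theorem~\ref{thm:C}. The group $G$ is arbitrary
and may have no nontrivial finite quotients, so we cannot count. We again
work in stabilizers, this time of single points.

\begin{defn}
Let $K$ be the group of locally constant functions $\Cantor\to G$ under
pointwise multiplication. Then $V(G)=K\rtimes V$, where
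$(v\cdot f)(x)=f(v^{-1}x)$. We write $E=V(G)$ and $\pi(f,v)=v$.
\end{defn}

For $g\in G$ and a cylinder $U$, let $g_U\in K$ take the value $g$ on $U$
and $1$ elsewhere. The elements $g_U$ with $U\ne\Cantor$ generate $K$, and
for fixed $g$ they are all conjugate under $V$.

The group $E$ acts faithfully on $\Cantor\times G$ by
$(f,v)(x,g)=(vx,f(vx)g)$. For a clopen set $U$, the elements supported in
$U\times G$ form the subgroup
\[
 L_U=\{(f,v):f(x)=1\text{ and }vx=x\text{ for all }x\notin U\}.
\]
Thus $eL_Ue^{-1}=L_{\pi(e)U}$, and $L_U$ commutes with $L_W$ when
$U\cap W=\varnothing$. If $U$ is a cylinder, removing its prefix gives
$L_U\cong E$.

\begin{lem}\label{lem:commutator}
Let $U$ be a cylinder and let $N\le E$ be normalized by $L_U$. If
$\pi(e)U\cap U=\varnothing$ for some $e\in N$, then $L_U\le N$.
\end{lem}
\begin{proof}
Let $a,b\in L_U$. The element $[a,e]=a\cdot ea^{-1}e^{-1}$ lies in $N$, and
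its second factor commutes with $L_U$. Hence $[a,b]=[[a,e],b]\in N$.

It remains to recall why $L_U\cong E$ is perfect, a fact due to Thompson
\cite{Tho80}. The group $V$ is perfect. If $W\ne\Cantor$ is a cylinder with
halves $W_0$ and $W_1$, then $g_W=g_{W_0}g_{W_1}$, and these three elements
are conjugate. So $g_W$ is trivial in the abelianization of $E$.
\end{proof}

\begin{lem}\label{lem:normal}
A normal subgroup $N$ of $E$ that is not contained in $K$ equals $E$.
\end{lem}
\begin{proof}
For $e\in N\setminus K$, the homeomorphism $\pi(e)$ moves some cylinder $U$
off itself, so $L_U\le N$ by Lemma~\ref{lem:commutator}. Then $N$ meets the
simple group $V$ nontrivially, so $V\le N$. Also $N$ contains the
conjugates of every $g_U$, so $K\le N$.
\end{proof}

\begin{thm}
The group $V(G)$ is Hopfian if and only if $G$ is.
\end{thm}
\begin{proof}
Suppose that $G$ is Hopfian, and let $\Phi$ be a surjective endomorphism of
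$E$. By Lemma~\ref{lem:normal}, Lemma~\ref{lem:reduction} applies. Thus
$\ker\Phi\subseteq K$ and $\Phi(K)=K$, and \eqref{eq:h} holds for some $h$.

Fix $x\in\Cantor$. The formula $d(f,v)=f(hx)$ defines a homomorphism
$d:E_{\{hx\}}\to G$. By \eqref{eq:stab} we obtain a homomorphism
\[
 \rho=d\circ\Phi:E_{\{x\}}\longrightarrow G,\qquad\text{with }
 \rho(K)=d(K)=G.
\]

Let $U$ be a cylinder not containing $x$. Let $v\in V$ exchange $U$ with a
cylinder disjoint from $U\cup\{x\}$ and fix all other points. By
\eqref{eq:h} we have $hvh^{-1}\in V$, so we can choose $e\in E$ with
$\Phi(e)=(1,hvh^{-1})$. Then $\pi(e)=v$, again by \eqref{eq:h}, so
$e\in E_{\{x\}}$ and $\rho(e)=1$. The group $L_U$ lies in $E_{\{x\}}$ and
therefore normalizes $\ker\rho$. Lemma~\ref{lem:commutator} now gives
$L_U\le\ker\rho$.

Every $f\in K$ with $f(x)=1$ is a product of elements $g_U$ with
$x\notin U$, so $\rho(f)=1$. Hence there is an endomorphism $\theta$ of $G$
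with
\[
 \rho(f)=\theta(f(x))\qquad(f\in K).
\]
It is surjective because $\rho(K)=G$, and therefore injective. If
$f\in\ker\Phi$, then $\theta(f(x))=\rho(f)=1$, so $f(x)=1$. Since $x$ was
arbitrary, $\ker\Phi$ is trivial.

Conversely, let $\theta$ be a surjective endomorphism of $G$ that kills
some $g\ne1$. Then $(f,v)\mapsto(\theta\circ f,v)$ is an endomorphism of
$E$ that kills $g_{\Cantor}$. It is surjective, since a function in $K$ can
be lifted by lifting each of its finitely many values. So $V(G)$ is not
Hopfian.
\end{proof}

\end{document}
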